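\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}{Question}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[A monotone curvature integral]{Diameter control under mean curvature flow via a monotone curvature integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Gianniotis and Haslhofer that the intrinsic diameter of a two-convex hypersurface stays bounded under mean curvature flow. We show that the integral of $H^{n-1}$, taken with a suitable bounded weight, is nonincreasing. The proof is a direct computation with Simons' identity and the inscribed radius, and involves no analysis of singularities. The same computation gives sharp $L^{n+1-k}$-estimates for the regularity scale of the level set flow with $k$-convex initial data.
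\end{abstract}

\maketitle

\section{Introduction}

Let $\{M_t^n\subset\R^{n+1}\}_{t\in[0,T)}$, $n\geq 2$, be a family of closed, connected, embedded hypersurfaces moving by mean curvature. The flow develops a singularity in finite time. Comparison with a sphere keeps $M_t$ in a fixed ball, but this says nothing about distances measured inside $M_t$.

\begin{question}
Does the intrinsic diameter of $M_t$ stay bounded up to the first singular time?
\end{question}

By a theorem of Topping \cite[Thm.~1.1]{Topping}, every closed connected immersed hypersurface $M^n\subset\R^{n+1}$ has intrinsic diameter
\begin{equation}\label{eq_topping}
\diam(M)\leq C(n)\int_M |H|^{n-1},
\end{equation}
so it suffices to bound the mean curvature in $L^{n-1}$. The natural setting for this is that of two-convex hypersurfaces, whose principal curvatures $\lambda_1\leq\dots\leq\lambda_n$ satisfy $\lambda_1+\lambda_2>0$. In this setting Head \cite{Head} and Cheeger-Haslhofer-Naber \cite{CHN} obtained $L^p$-bounds for all $p<n-1$. Gianniotis-Haslhofer \cite{GH} then reached the exponent $n-1$, after first answering the question directly:

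\begin{theorem}[Diameter bound, \cite{GH}]\label{thm_diam}
Let $\{M_t\subset\R^{n+1}\}_{t\in[0,T)}$ be a mean curvature flow of closed, connected, embedded, two-convex hypersurfaces. Then
\begin{equation}
\diam(M_t)\leq C(n,\alpha,\beta)\,\gamma^{n-1}\mathcal{A}\qquad\text{for all }t\in[0,T).
\end{equation}
Here $\alpha$ and $\beta$ are the noncollapsing and two-convexity constants of $M_0$, and $\gamma$ and $\mathcal{A}$ bound its mean curvature and area (see Section \ref{sec_mcf}).
\end{theorem}

The constant in \cite{GH} is an unspecified function of the same parameters. The proof there uses the canonical neighborhood theorem of Haslhofer-Kleiner \cite{HK_surgery} to reduce to long tubes, follows the necks of a tube backwards in time, and controls the tilt of their axes by the {\L}ojasiewicz inequality of Colding-Minicozzi \cite{CM}. Later, Du \cite{Du} treated flows with neck and conical singularities, and Huang-Jiang \cite{HJ} treated all closed embedded surfaces in $\R^3$. These results need no convexity assumption, and we do not recover them. Their proofs also rest on the fine analysis of cylindrical singularities in \cite{CM}.

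The purpose of this article is to show that Theorem \ref{thm_diam} follows from an elementary monotonicity formula. It takes no extra work to treat $k$-convex hypersurfaces, i.e.\ those with $\lambda_1+\dots+\lambda_k>0$. Throughout, we fix $1\leq k\leq n$ and put
\begin{equation}
m=n+1-k,
\end{equation}
so that $m=n-1$ in the two-convex case. We denote by $A$ the second fundamental form and by $\mu$ the reciprocal of the inscribed radius.

\begin{theorem}[Monotonicity]\label{thm_mono}
There is a constant $\Lambda=\Lambda(n,\alpha,\beta)>0$ such that along every mean curvature flow of closed embedded hypersurfaces with $\alpha$-noncollapsed and $\beta$-uniformly $k$-convex initial data, the quantity
\begin{equation}
E(t)=\int_{M_t}H^m\exp\Big(\Lambda\,\frac{|A|^2+\mu^2}{H^2}\Big)
\end{equation}
is nonincreasing.
\end{theorem}

By noncollapsing the exponential factor is bounded, so Theorem \ref{thm_mono} and \eqref{eq_topping} imply Theorem \ref{thm_diam}.

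A truncation carries the argument past the first singular time, without any use of surgery. For a level set flow $\mathcal{M}=\{M_t\}_{t\geq 0}$, the regularity scale $r_{\mathcal{M}}(x,t)$ of \cite{CHN} is the supremum of all $r\leq 1$ such that $M_{t'}\cap B_r(x)$ is a smooth graph with $|A|\leq 1/r$ whenever $t'\geq 0$ and $|t'-t|<r^2$.

\begin{theorem}[Endpoint regularity estimate]\label{thm_reg}
Let $\mathcal{M}=\{M_t\}_{t\geq 0}$ be the level set flow starting at a closed embedded $k$-convex hypersurface. Then for every $t\geq 0$,
\begin{equation}
\int_{M_t}|A|^{n+1-k}\leq\int_{M_t}r_{\mathcal{M}}^{-(n+1-k)}\leq C(n,\alpha,\beta,\gamma,\mathcal{A}).
\end{equation}
\end{theorem}

For $k=2$ this is the second theorem of \cite{GH}. For general $k$, all smaller exponents were obtained in \cite{CHN}, and the shrinking cylinder $S^m\times\R^{k-1}$ shows that the exponent is critical. To our knowledge the endpoint is new for $k\geq 3$, although Huang-Jiang \cite[Sec.~1]{HJ} point out that their method could be used for the case $k=n$.

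We now describe the idea of the proof. The starting point is the identity
\begin{equation}
\frac{d}{dt}\int_{M_t}H^m=\int_{M_t}\big(m|A|^2-H^2\big)H^m-m(m-1)\int_{M_t}H^{m-2}|\nabla H|^2.
\end{equation}
The coefficient $m|A|^2-H^2$ vanishes on the cylinder $S^m\times\R^{k-1}$ and takes both signs nearby, so there is no useful pointwise estimate for it. We make two observations.

First, by Simons' identity this coefficient is bounded above by a divergence plus terms quadratic in $\nabla A$. This gives a Poincar\'e inequality (Proposition \ref{prop_poincare}) with a fixed constant, which may be large.

Second, the ratio $q=(|A|^2+\mu^2)/H^2$ is a subsolution of a heat equation with drift, with a good term that controls all of $|\nabla A|^2/H^2$ (Lemma \ref{lem_q}). The weight $e^{\Lambda q}$ multiplies this good term by $\Lambda$, while the constant in the Poincar\'e inequality does not depend on $\Lambda$. For large $\Lambda$ the good term therefore wins.

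Several ingredients come from earlier work. Integrating Simons' identity to get a Poincar\'e inequality is an idea of Huisken \cite{Huisken}, developed further by Huisken-Sinestrari \cite{HS}. The closest statement we know is due to Langford \cite[Prop.~2.7]{Langford}, and concerns test functions supported away from cylindrical points. Ours has to hold across such points. The differential inequality for $\mu$ is due to Brendle \cite{Brendle}, who refined computations of Andrews \cite{Andrews} and Andrews-Langford-McCoy \cite{ALM}. The device of recovering $\nabla H$ from $\nabla\mu$ and $\nabla(\mu/H)$ also appears in \cite{Brendle}. The new points are the form of the Poincar\'e inequality and the weighted integral $E$.

In Section \ref{sec_prelim} we fix notation and recall standard facts. Section \ref{sec_poincare} contains the Poincar\'e inequality. In Section \ref{sec_mono} we prove Theorem \ref{thm_mono} and Theorem \ref{thm_diam}, and in Section \ref{sec_weak} we prove Theorem \ref{thm_reg}. The appendix gives a proof of Brendle's inequality in the form we need.

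\section{Notation and preliminaries}\label{sec_prelim}

\subsection{Mean curvature flow}\label{sec_mcf}
We parametrize the flow by embeddings $F(\cdot,t):M\to\R^{n+1}$ with $\partial_tF=-H\nu$, where $\nu$ is the outward unit normal of the compact domain $K_t$ bounded by $M_t$. We regard $A=\nabla\nu$ as a symmetric endomorphism of the tangent space, and write $\Box=\partial_t-\Delta$. We will use the standard equations \cite{Huisken}
\begin{equation}\label{eq_evol}
\Box F=0,\qquad \Box\nu=|A|^2\nu,\qquad \Box A=|A|^2A,\qquad \Box H=|A|^2H,
\end{equation}
the evolution $\partial_t\,d\sigma=-H^2d\sigma$ of the area measure, and Simons' identity
\begin{equation}\label{eq_simons}
\Delta A-\nabla^2H=HA^2-|A|^2A.
\end{equation}

A hypersurface with $H>0$ is \emph{$\beta$-uniformly $k$-convex} if $\lambda_1+\dots+\lambda_k\geq\beta H$. It is \emph{$\alpha$-noncollapsed} if at every point it has an interior and an exterior tangent ball of radius $\alpha/H$. A closed embedded $k$-convex hypersurface $M_0$ has both properties for some $\alpha,\beta>0$. The flow preserves them with the same constants, by the maximum principle (see \cite{HS} or \cite[App.~A]{HK} for the first, and \cite{Andrews} for the second). Hence at all times
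\begin{equation}\label{eq_pinch}
|A|^2\leq \frac{n}{\alpha^2}H^2,\qquad \lambda_n\geq\dots\geq\lambda_k\geq\frac{\beta}{n}H.
\end{equation}
The second inequality concerns exactly $m$ principal curvatures.

We let $\gamma$ and $\mathcal{A}$ be upper bounds for the mean curvature and the area of $M_0$. Unless indicated otherwise, constants depend only on $n$, $\alpha$ and $\beta$. We abbreviate
\begin{equation}
X=\frac{\nabla H}{H},\qquad G=\frac{|\nabla A|}{H},
\end{equation}
and note that $|X|^2\leq nG^2$.

\subsection{The inscribed radius}
The largest ball in $K_t$ that is tangent to $M_t$ at $F(x,t)$ has radius $1/\mu(x,t)$, where
\begin{equation}\label{eq_mudef}
\begin{gathered}
\mu(x,t)=\sup_{y\neq x}\kappa(x,y,t),\\
\kappa(x,y,t)=\frac{2\langle F(x,t)-F(y,t),\nu(x,t)\rangle}{|F(x,t)-F(y,t)|^2}.
\end{gathered}
\end{equation}
Since the flow is $\alpha$-noncollapsed and $H>0$, we have
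\begin{equation}\label{eq_mubounds}
\frac{H}{n}\leq\lambda_n\leq\mu\leq\frac{H}{\alpha},\qquad 0\leq\mu-\lambda_i\leq n\mu.
\end{equation}

The function $\mu$ need not be smooth. Call a function of $(x,t)$ \emph{semiconvex} if in local coordinates it is the sum of a convex function and a smooth one. This class is closed under maxima, and under $f\mapsto\Psi(x,t,f)$ when $\Psi$ is smooth and nondecreasing in $f$. A semiconvex function is locally Lipschitz and has a second order Taylor expansion almost everywhere, and the singular part of its distributional Hessian is nonnegative \cite[Ch.~6]{EG}. Derivatives of such functions will always mean Taylor coefficients, which obey the usual product and chain rules.

In particular, if $v$ is semiconvex with compact support over $[t_1,t_2]$, then $\int_{M_t}\Delta v\leq 0$ for almost every $t\in[t_1,t_2]$, and so
\begin{equation}\label{eq_int}
\int_{M_{t_2}}v-\int_{M_{t_1}}v\leq\int_{t_1}^{t_2}\!\!\int_{M_t}\big(\Box v-H^2v\big)\,dt.
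\end{equation}

\begin{lemma}[{cf.\ Brendle \cite[Sec.~2]{Brendle}}]\label{lem_mu}
The function $\mu$ is semiconvex, and almost everywhere
\begin{equation}\label{eq_mu}
\Box\mu\leq|A|^2\mu-\frac{2}{n}\frac{|\nabla\mu|^2}{\mu}.
\end{equation}
\end{lemma}

Brendle states his inequality on the set $\{\mu>\lambda_n\}$. We also need it where $\mu=\lambda_n$, so we include a proof in Appendix \ref{app_mu}.

\section{Reduction to gradient terms}\label{sec_poincare}

In this section we work on a single hypersurface.

\begin{proposition}\label{prop_poincare}
There is a constant $C_0=C_0(n,\alpha,\beta)$ such that if $M$ satisfies $H>0$ and \eqref{eq_pinch}, then every Lipschitz function $v\geq 0$ with compact support satisfies
\begin{equation}
\int_M\big(m|A|^2-H^2\big)v\leq C_0\int_M\big(G|\nabla v|+G^2v\big).
\end{equation}
\end{proposition}

\begin{proof}
Consider $P=HA/|A|^2$. On a round cylinder this is the projection onto the spherical directions. In general, \eqref{eq_simons} gives
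\begin{equation}\label{eq_P}
\tr P=\frac{H^2}{|A|^2},\qquad P^2-P=\frac{H}{|A|^4}\big(\Delta A-\nabla^2H\big).
\end{equation}
By \eqref{eq_pinch}, at least $m$ eigenvalues of $P$ are $\geq\delta:=\alpha^2\beta/n^2$. We count them with a polynomial that fixes $0$ and $1$. Put $L=(1+1/\delta)^2$ and
\begin{equation}
\theta(s)=1-2s+L(s^2-s),\qquad \chi(s)=s+\theta(s)(s^2-s).
\end{equation}
Then
\begin{equation}
\chi(s)=s^2\big(1+2(1-s)+L(1-s)^2\big)=1+(1-s)^2\big(Ls^2-2s-1\big).
\end{equation}
The first expression shows that $\chi\geq 0$ on $\R$, and the second that $\chi\geq 1$ on $[\delta,\infty)$. Therefore
\begin{equation}
m\leq\tr\chi(P)=\tr P+\langle\theta(P),P^2-P\rangle.
\end{equation}
Multiplying by $|A|^2$ and inserting \eqref{eq_P}, we obtain
\begin{equation}\label{eq_pointwise}
m|A|^2-H^2\leq\langle\Theta,\Delta A-\nabla^2H\rangle,\qquad\text{where }\Theta=\frac{H}{|A|^2}\,\theta(P).
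\end{equation}
The tensor $\Theta$ is a smooth function of $A\neq 0$, homogeneous of degree $-1$. As $H\leq\sqrt{n}|A|$, it follows that $|\Theta|\leq C/H$ and $|\nabla\Theta|\leq C|\nabla A|/H^2$. Now multiply \eqref{eq_pointwise} by $v$ and integrate by parts. This gives
\begin{equation}
\int_M\big(m|A|^2-H^2\big)v\leq C\int_M\big(|\Theta||\nabla v|+|\nabla\Theta|\,v\big)|\nabla A|,
\end{equation}
which proves the proposition.
\end{proof}

\section{Estimating the weighted curvature integral}\label{sec_mono}

\subsection{Evolution of the weight}
For $\Lambda>0$ we consider the functions
\begin{equation}
q=\frac{|A|^2+\mu^2}{H^2},\qquad u=H^me^{\Lambda q}.
\end{equation}
Both are semiconvex, since they are smooth and increasing in $\mu>0$. By \eqref{eq_pinch} and \eqref{eq_mubounds},
\begin{equation}\label{eq_compare}
H^m\leq u\leq e^{(n+1)\Lambda/\alpha^2}H^m.
\end{equation}

\begin{lemma}\label{lem_q}
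There is a constant $c_0=c_0(n,\alpha)>0$ such that almost everywhere
\begin{equation}
\Box q\leq 2\langle X,\nabla q\rangle-c_0G^2.
\end{equation}
\end{lemma}

\begin{proof}
Write $q=|B|^2+b^2$ with $B=A/H$ and $b=\mu/H$. By \eqref{eq_evol}, \eqref{eq_mu} and the quotient rule,
\begin{equation}
\Box B=2\nabla_XB,\qquad \Box b\leq 2\nabla_Xb-\frac{2}{n}\frac{|\nabla\mu|^2}{\mu H}.
\end{equation}
Hence
\begin{equation}\label{eq_q}
\Box q\leq 2\langle X,\nabla q\rangle-2|\nabla B|^2-2|\nabla b|^2-\frac{4}{n}\frac{|\nabla\mu|^2}{H^2}.
\end{equation}
The three negative terms control $G^2$. Indeed, we have $bX=\nabla\mu/H-\nabla b$ and $b\geq 1/n$, so
\begin{equation}
G\leq|\nabla B|+|B||X|\leq|\nabla B|+\frac{n^{3/2}}{\alpha}\Big(\frac{|\nabla\mu|}{H}+|\nabla b|\Big).\qedhere
\end{equation}
\end{proof}

\begin{lemma}\label{lem_u}
Almost everywhere,
\begin{equation}
\Box u\leq m|A|^2u-\frac{|\nabla u|^2}{2u}-(c_0\Lambda-n)\,G^2u.
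\end{equation}
\end{lemma}

\begin{proof}
Let $w=\log u=m\log H+\Lambda q$. Then $\Lambda\nabla q=\nabla w-mX$, and $\Box\log H=|A|^2+|X|^2$. So Lemma \ref{lem_q} gives
\begin{equation}
\frac{\Box u}{u}=\Box w-|\nabla w|^2\leq m|A|^2-m|X|^2+2\langle X,\nabla w\rangle-|\nabla w|^2-c_0\Lambda G^2.
\end{equation}
To conclude, use $2\langle X,\nabla w\rangle\leq 2|X|^2+\frac12|\nabla w|^2$ and $(2-m)|X|^2\leq nG^2$.
\end{proof}

\subsection{Conclusion of the argument}

\begin{proof}[Proof of Theorem \ref{thm_mono}]
By Proposition \ref{prop_poincare} and Young's inequality,
\begin{equation}
\int_{M_t}\big(m|A|^2-H^2\big)u\leq\int_{M_t}\Big(\frac{|\nabla u|^2}{2u}+\big(C_0+\tfrac12C_0^2\big)G^2u\Big).
\end{equation}
Together with Lemma \ref{lem_u}, this shows that for almost every $t$,
\begin{equation}
\int_{M_t}\big(\Box u-H^2u\big)\leq-\big(c_0\Lambda-n-C_0-\tfrac12C_0^2\big)\int_{M_t}G^2u.
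\end{equation}
The constants $c_0$ and $C_0$ do not depend on $\Lambda$, so we can choose $\Lambda=\Lambda(n,\alpha,\beta)$ to make the right hand side nonpositive. By \eqref{eq_int}, the function $E(t)=\int_{M_t}u$ is then nonincreasing.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_diam}]
Take $k=2$, so that $m=n-1$. By \eqref{eq_topping}, \eqref{eq_compare} and Theorem \ref{thm_mono},
\begin{equation}
\diam(M_t)\leq C(n)E(t)\leq C(n)E(0)\leq C(n)\,e^{(n+1)\Lambda/\alpha^2}\gamma^{n-1}\mathcal{A}.\qedhere
\end{equation}
\end{proof}

\begin{remark}
The inscribed radius is needed only when $m=1$. Suppose $m\geq 2$. In a principal frame the Codazzi equation gives
\[
\nabla_jB_{ij}-\nabla_iB_{jj}=X_iB_{jj}\qquad(i\neq j,\ \text{no summation}).
\]
For each $i$ we can pick $j\neq i$ with $B_{jj}\geq\beta/n$, so $|X|\leq C(n,\beta)|\nabla B|$. Moreover $k\leq n-1$ forces $\lambda_n\leq H$, and thus $|A|\leq C(n)H$. Hence Lemma \ref{lem_q} holds for $q=|A|^2/H^2$, and the whole proof runs with smooth functions and with constants depending only on $n$ and $\beta$. In particular, for $n\geq 3$ Theorem \ref{thm_diam} extends to immersed two-convex hypersurfaces, with a constant independent of $\alpha$.
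\end{remark}

\section{Proof of Theorem \ref{thm_reg}}\label{sec_weak}

Let $\{K_t\}_{t\geq 0}$ be the level set flow of the domain bounded by $M_0$, and let $M_t=\partial K_t$. We use the following facts from the basic theory of mean convex level set flows.

\begin{enumerate}
\item[(a)] The space-time tracks of $K_t$ and $M_t$ are compact, and the singular points of each $M_t$ form a set of $n$-dimensional measure zero \cite{White}.
\item[(b)] At regular points, $M_t$ has $H>0$ and is $\alpha$-noncollapsed and $\beta$-uniformly $k$-convex \cite[Thm.~1.5, Sec.~1.7]{HK}, \cite{CHN}.
\item[(c)] If $x\in M_t$ lies on the boundary of a ball of radius $r\leq 1$ contained in $K_t$, then $(x,t)$ is a regular point, and $r_{\mathcal{M}}(x,t)\geq c(n,\alpha,\gamma)\,r$. This is the local curvature estimate \cite[Thm.~1.8]{HK}.\footnote{That estimate is stated for backward parabolic balls. The forward part is contained in the halfspace convergence theorem \cite[Sec.~2]{HK} from which it is derived. For times $t\leq t_0(n,\alpha,\gamma)$ one uses instead that the flow is smooth with $H\leq 2\gamma$.}
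\end{enumerate}

For $r\leq 1$, let $\mathcal{R}_r$ be the set of all points $(x,t)$ as in (c). By (a) and (c), it is a compact subset of the regular part of the flow. By (b), it contains every regular point with $H\leq\alpha/r$.

Define $\mu$ on the regular part by \eqref{eq_mudef}, with the supremum taken over all other points of $M_t$. Near a given regular point we have $\mu\leq 1/r$ for some $r>0$, so any point at which the supremum is attained lies in $\mathcal{R}_r$. Locally, the supremum can therefore be restricted to a compact smooth piece of the flow that contains these points in its interior. Thus the proof of Lemma \ref{lem_mu} applies without change, and Lemma \ref{lem_u} holds on the regular part.

For $\eps>0$ consider the semiconvex function
\begin{equation}
v=\max\{u-\eps H^{m+1},0\}.
\end{equation}
By \eqref{eq_compare}, the mean curvature is bounded on $\{v>0\}$. Hence $v$ is supported in some $\mathcal{R}_r$, and we may use it in \eqref{eq_int} and in Proposition \ref{prop_poincare}.

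Almost everywhere on $\{v=0\}$ we have $\nabla v=0$ and $\Box v\leq 0$, because $v$ attains its minimum there. On $\{v>0\}$ we have $\eps H^{m+1}<u$. Since
\begin{equation}
\Box H^{m+1}=(m+1)\big(|A|^2-m|X|^2\big)H^{m+1},
\end{equation}
Lemma \ref{lem_u} gives, almost everywhere on this set,
\begin{equation}
\Box v\leq m|A|^2v-\frac{|\nabla u|^2}{2u}-(c_0\Lambda-C)\,G^2u,\qquad |\nabla v|\leq|\nabla u|+CGu.
\end{equation}
Here and below $C$ is independent of $\eps$ and $\Lambda$. Applying Proposition \ref{prop_poincare} to $v$ and using Young's inequality as before, we get
\begin{equation}
\int_{M_t}\big(\Box v-H^2v\big)\leq-(c_0\Lambda-C)\int_{M_t\cap\{v>0\}}G^2u\leq 0
\end{equation}
for almost every $t$, once $\Lambda=\Lambda(n,\alpha,\beta)$ is large enough. By \eqref{eq_int}, it follows that $\int_{M_t}v\leq\int_{M_0}u$ for every $t\geq 0$. Letting $\eps\to 0$ and using (a) and \eqref{eq_compare}, we conclude that
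\begin{equation}\label{eq_weakH}
\int_{M_t}H^m\leq C(n,\alpha,\beta)\,\gamma^m\mathcal{A}.
\end{equation}

Finally, (b) and (c) give $r_{\mathcal{M}}^{-1}\leq C(n,\alpha,\gamma)(1+H)$ at regular points. The interior ball of radius $\alpha/H$ lies in $K_0$, whose volume is bounded in terms of $\mathcal{A}$ by the isoperimetric inequality, so $H\geq c(n,\alpha,\mathcal{A})>0$. Hence
\begin{equation}
|A|\leq r_{\mathcal{M}}^{-1}\leq C(n,\alpha,\gamma,\mathcal{A})\,H,
\end{equation}
and Theorem \ref{thm_reg} follows from \eqref{eq_weakH}.\qed

\appendix

\section{Evolution of the inscribed radius}\label{app_mu}

\begin{proof}[Proof of Lemma \ref{lem_mu}]
The function $\kappa$ in \eqref{eq_mudef} is smooth for $y\neq x$. Near the diagonal, write $y=x+s\omega$ in a chart, with $|\omega|=1$. The numerator and the denominator of $\kappa$ are both $s^2$ times a smooth function of $(x,t,s,\omega)$, and for the denominator this function is positive. So $\kappa$ extends smoothly to $s=0$, where it equals the normal curvature in the direction $\omega$. Thus $\mu$ is locally a supremum of functions of $(x,t)$ with uniformly bounded $C^2$-norm, and is therefore semiconvex.

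Now fix a point $(x,t)$, $t>0$, at which $\mu$ has a second order Taylor expansion.

\smallskip
\emph{Case 1: $\mu>\lambda_n$ at this point.} We follow \cite{Brendle}. The supremum in \eqref{eq_mudef} is attained at some $y\neq x$. Write $d=F(x,t)-F(y,t)$, and let $\mu$ and $\nu$ be evaluated at $(x,t)$. The function
\begin{equation}
Z(x,y,t)=\tfrac12\mu|d|^2-\langle d,\nu\rangle
\end{equation}
is nonnegative and vanishes at our point.

Let $R$ be the reflection in the hyperplane $d^\perp$. Since $Z=0$, we have $R\nu=\nu-\mu d$, and $\nabla_yZ=0$ says that this vector is normal to $M_t$ at $y$. Hence $R$ maps the tangent space at $x$ to the one at $y$. Choose normal coordinates $x_i$ along orthonormal principal directions $e_i$ at $x$, and normal coordinates $y_i$ along the vectors $Re_i$ at $y$. Put $D_i=\partial_{x_i}+\partial_{y_i}$ and $a_i=2\langle d,e_i\rangle/|d|^2$. Then
\begin{equation}
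D_id=e_i-Re_i=a_id,\qquad D_i\nu=\lambda_ie_i,\qquad \nabla_i\mu=-(\mu-\lambda_i)a_i,
\end{equation}
where the last equation is $\partial_{x_i}Z=0$.

By \eqref{eq_evol}, the operator $\mathcal{L}=\partial_t-\sum_iD_i^2$ satisfies $\mathcal{L}d=0$ and $\mathcal{L}\nu=|A|^2\nu$. As $Z$ is at a minimum, the product rule gives
\begin{equation}
\begin{aligned}
0\geq\frac{2\,\mathcal{L}Z}{|d|^2}
&=\Box\mu-|A|^2\mu-2\sum_i(\mu-\lambda_i)a_i^2-4\sum_ia_i\nabla_i\mu\\
&=\Box\mu-|A|^2\mu+2\sum_i(\mu-\lambda_i)a_i^2.
\end{aligned}
\end{equation}
By \eqref{eq_mubounds} we have $|\nabla\mu|^2\leq n\mu\sum_i(\mu-\lambda_i)a_i^2$, and \eqref{eq_mu} follows.

\smallskip
\emph{Case 2: $\mu=\lambda_n$ at this point.} The endomorphism $S=\mu I-A$ is nonnegative everywhere, and at our point $Se=0$ for some unit vector $e$. Given a tangent vector $W$, extend $e$ to a vector field $V$ with $\nabla_YV=\langle Y,e\rangle W$ for all $Y$ at our point. The function $\phi=\langle SV,V\rangle$ has a zero minimum there, so $\nabla\phi=0$ and $\Box\phi\leq 0$. Since $Se=0$, these two conditions read
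\begin{gather}
\nabla_Y\mu=\langle(\nabla_YA)e,e\rangle\quad\text{for all }Y,\label{eq_first}\\
\Box\mu\leq|A|^2\mu+4\langle(\nabla_eS)e,W\rangle+2\langle SW,W\rangle.\label{eq_second}
\end{gather}
Taylor expansion along the geodesic in the direction $e$ gives
\begin{equation}
\mu\geq\kappa(x,\exp_x(se),t)=\mu+\tfrac{s}{3}\langle(\nabla_eA)e,e\rangle+O(s^2)
\end{equation}
for both signs of $s$. Thus $\nabla_e\mu=0$ by \eqref{eq_first}. The Codazzi equation and \eqref{eq_first} now show that $\langle(\nabla_eS)e,W\rangle=-\nabla_W\mu$. Also $S\leq n\mu I$ by \eqref{eq_mubounds}. So \eqref{eq_second} yields
\begin{equation}
\Box\mu\leq|A|^2\mu-4\nabla_W\mu+2n\mu|W|^2,
\end{equation}
and the choice $W=\nabla\mu/(n\mu)$ gives \eqref{eq_mu}.
\end{proof}

\end{document}
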